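# Lower limit of heat transfer in γ-phase of oxygen and other dynamically disordered crystals

Claude

*Autonomous unpublished manuscript*

The lower limit of thermal conductivity has been studied for a lattice whose bonds are coupled linearly to rotational, magnetic or other local excitations of arbitrary strength and spectrum. No minimum mean free path is assumed. It is proved that causality and translational invariance impose a positive lower limit, proportional to $1/\delta$. Here $\delta=1-v/v_\infty$ compares the static and high-frequency sound velocities. When all bonds relax alike, the transport time of a mode of frequency $\Omega$ obeys $\Omega\tau\ge6\pi/(5\sqrt5)$, and this constant is optimal. The exact coefficient of $1/\delta$ at $\delta\to0$ is found for any unit cell. For the Debye spectrum the limit is at least 0.536 times the Cahill–Pohl value, and at least $2/(\pi^2\delta)$ times that value. In this approximation the isochoric data for γ-O₂ require $\delta\gtrsim0.09$.

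**Introduction**

Between 43.8 K and melting, oxygen is a cubic crystal with eight molecules per cell, in which both the molecular axes and the spins fluctuate [1]. Its thermal conductivity $\Lambda$ is very low [2]. Konstantinov, Manzhelii, Revyakin and Sagan [3] measured it at constant volume. They found that it grows roughly as $T^{0.4}$ and lies about 30% above the «lower limit»

$$\Lambda'_{min}=\Big(1+\frac{z_r}3\Big)\Lambda_{CP},\qquad \Lambda_{CP}=3\Big(\frac\pi6\Big)^{1/3}n^{2/3}k_Bv\Big(\frac T{\Theta_D}\Big)^2\int_0^{\Theta_D/T}\frac{x^3e^x\,dx}{(e^x-1)^2}.\tag1$$

Here $n$ is the number density, $v$ is the mean sound velocity and $z_r=2$ counts the rotational degrees of freedom. They concluded that «diffusive» modes carry most of the heat, as in β-N₂ [4].

The Cahill–Pohl value $\Lambda_{CP}$ [5] is the kinetic formula with the postulate $\tau=\pi/\Omega$. The rotational factor is empirical [6]. Later estimates also prescribe the scattering. The diffuson model [7] gives about $0.63\Lambda_{CP}$, and Xia et al. [8] insert half-period lifetimes into the Wigner theory [9]. The Planckian bound on the diffusivity [10] is an empirical observation. The conductivity can now be calculated from spectral functions beyond the quasiparticle regime [11–13], but those formulas supply no lower bound.

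Rigorous results exist for harmonic lattices with memoryless noise. With friction on the sites, $\Lambda$ tends to zero as the friction grows [14–16]. The known bounds for disordered lattices depend on the noise strength [17]. The closest result is that of Basile, Bernardin and Olla [18]. For their momentum-conserving noise, $\Lambda$ is a sum of terms proportional and inversely proportional to the noise strength, so it has a minimum within that one-parameter family.

The rotational and magnetic fluctuations in γ-O₂ have memory, and their spectra are poorly known. The aim of this work is a lower limit that holds for every such spectrum.

**Calculation technique**

Consider a periodic three-dimensional lattice with $N$ displacement components in a cell of volume $V_c$. Its static elastic energy is $\frac12\sum_je_j^2$, with finitely many «bonds» $j$ per cell. Each strain $e_j$ is a real linear combination of finitely many mass-weighted displacements, and it vanishes under a rigid translation.

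In the Bloch representation $e=B(k)u$. The eigenvalues of $B^\dagger B$ are the squared static frequencies $\Omega_s^2(k)$. Stability is assumed in the form $\Omega_s\ge\mathrm{const}\,|k|$ over the Brillouin zone. Below, $\partial=\partial/\partial k_x$, $v_s=\partial\Omega_s$ and $\int_k=\int d^3k/(2\pi)^3$.

The other degrees of freedom are represented by a reservoir on each bond, in the spirit of bilinear translation–rotation coupling [19]. A reservoir exerts the Gaussian force required by the fluctuation–dissipation theorem. At complex frequency $z$ it multiplies the bond stiffness by

$$M_j(z)=1-iz\,\eta_j(z).$$

These functions repeat from cell to cell. A memory function $\eta$ is called *admissible* if:

- it is analytic and bounded for $\mathrm{Im}\,z>0$, and continuous up to the real axis;
- $\eta(-\bar z)=\overline{\eta(z)}$;
- $\mathrm{Re}\,\eta>0$ on the real axis.

Apart from regularity, these conditions express causality and dissipation. They cover any finite sum of viscous terms, Debye relaxations and damped librations.

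By the Poisson formula, $\mathrm{Re}\,\eta>0$ in the whole half-plane. It also follows that, as $p$ grows, $M(ip)$ increases from 1 to $M_\infty=1+\frac2\pi\int_0^\infty\mathrm{Re}\,\eta\,d\omega\le\infty$. The relaxation strength is

$$\delta=1-M_\infty^{-1/2}\in(0,1].$$

If all bonds have the same $M$, then $\delta=1-v/v_\infty$, where $v_\infty$ is the sound velocity with the reservoirs frozen.

The temperature of each reservoir is fixed by the condition of zero net heat flow [14]. The heat exchange between reservoirs is given exactly by the Landauer formula, Eq. (5.4) of [16]. In linear response the conductance between reservoirs $i\ne j$ is

$$K_{ij}=\frac{k_B}{2\pi}\int_0^\infty E(\omega)|S_{ij}|^2d\omega,\qquad S=1+2iW(B^\dagger MB-\omega^2)^{-1}W^\dagger .$$

Here $M$ and $\eta$ are diagonal matrices, $W=(\omega\,\mathrm{Re}\,\eta)^{1/2}B$, and $E=y^2/\sinh^2y$ with $y=\hbar\omega/2k_BT$. The matrix $S$ is unitary, since the anti-Hermitian part of $B^\dagger MB$ is $-iW^\dagger W$. The classical value $E=1$ is used except in Eq. (12).

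The bulk conductivity $\Lambda=\Lambda_{xx}$ is that of this periodic network:

$$\Lambda=\min\frac1{2V_c}\sum_{i\in\rm cell}\sum_jK_{ij}(X_i-X_j)^2=\min\frac{k_B}{4\pi}\int_k\int_0^\infty\|\partial S\|^2d\omega .\tag2$$

The minimum is over periodic shifts of the reservoir coordinates $X_j$, and it enforces the zero-flow condition. The second form is Parseval's identity, with the Hilbert–Schmidt norm. A shift conjugates $S(k)$ by a diagonal unitary matrix, so it leaves the eigenvalues unchanged.

Two consequences of Cauchy's theorem will be needed. Let $Y$ be analytic in the upper half-plane, continuous on its closure and $O(1/|z|)$ at infinity, with $Y(-\bar z)=\overline{Y(z)}$. Then

$$Y(ip)=\frac2\pi\int_0^\infty\frac{\omega\,\mathrm{Im}\,Y}{\omega^2+p^2}d\omega,\qquad \int_0^\infty|Y|^2d\omega=2\int_0^\infty(\mathrm{Im}\,Y)^2d\omega .\tag3$$

The second identity follows from $\int_{-\infty}^\infty Y^2d\omega=0$. The use of such sum rules to bound passive systems is familiar from the theory of absorbers [20].

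**Results and discussion**

Suppose first that all bonds have the same $M$. For a mode of static frequency $\Omega>0$ put

$$d=\Omega^2M-z^2,\qquad Y=\frac{\Omega^2M}d=1+\frac{z^2}d,\qquad a(\omega)=\mathrm{Im}\,Y=\frac{\Omega^2\omega^3\,\mathrm{Re}\,\eta}{|d|^2}.$$

We have $d(0)=\Omega^2$ and $d=-iz\,[\Omega^2(i/z+\eta)-iz]$, where the bracket has positive real part. So $d$ has no zeros in the closed half-plane, and (3) applies to $Y$ and to $1/d$. Letting $p\to0$ gives

$$\int_0^\infty\frac a\omega\,d\omega=\frac\pi2,\qquad\int_0^\infty\frac a{\omega^3}\,d\omega=\frac\pi{2\Omega^2}.\tag4$$

The eigenvalues of $S$ are $\bar d_s/d_s$ and 1, and $|\partial(\bar d_s/d_s)|=4|v_s|a_s/\Omega_s$. For almost all $k$, the derivatives of the eigenvalues are the diagonal elements of $\partial S$ in an eigenbasis. Dropping the other elements in (2) gives

$$\Lambda\ge k_B\sum_s\int_kv_s^2\,\tau(\Omega_s)=k_B\int\sigma\tau\,d\Omega,\qquad \tau(\Omega)=\frac4{\pi\Omega^2}\int_0^\infty a^2d\omega .\tag5$$

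Here $\sigma(\Omega)$ is the density of modes per unit volume, weighted by $v_s^2$. The transport time $\tau$ is defined at any damping. At weak damping it becomes the usual energy lifetime.

**Theorem 1.** *For every admissible $\eta$,*

$$\Omega\,\tau(\Omega)\ge c_0=\frac{6\pi}{5\sqrt5}\approx1.686,\tag6$$

$$\int_0^\infty\frac{d\Omega}{\Omega^2\tau(\Omega)}\le\pi\delta .\tag7$$

*For each $\Omega$, the infimum of $\Omega\tau(\Omega)$ over admissible $\eta$ equals $c_0$.*

*Proof.* Take $\Omega=1$ and let $f=\max\big(0,\ \omega^{-1}-\tfrac15\omega^{-3}\big)$. By (4), $\int fa\,d\omega\ge2\pi/5$, while $\int f^2d\omega=8\sqrt5/15$. The Schwarz inequality gives $\int a^2d\omega\ge3\pi^2/(10\sqrt5)$, which is (6). This step is an inequality of the Carlson–Levin type [21].

Equality holds for $a_*=3\pi f/(4\sqrt5)$, which satisfies (4). It remains to approximate $a_*$ by admissible spectra. The function $(1+\omega^2)^2a_*/\omega^3$ is continuous on $[0,\infty]$. It is therefore a uniform limit of strictly positive polynomials $Q$ in $1/(1+\omega^2)$.

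Put $r=Q/(1+\omega^2)^2$. For $a=\omega^3r$, the integrals in (4) and (5) converge to those of $a_*$. Rescaling amplitude and frequency by factors tending to 1 makes (4) exact. Now define

$$G(z)=\frac2\pi\int_0^\infty\frac{\omega^2r\,d\omega}{\omega^2-z^2},\qquad \eta=\frac{1-z^2-1/G}{iz}.$$

The function $G$ is rational, with $G(0)=1$ and $G=-z^{-2}+O(z^{-3})$. It has no zeros in the closed half-plane, because $\mathrm{Im}(zG)>0$ for $z\ne0$. Hence $\eta$ is bounded, and $\mathrm{Re}\,\eta=r/|G|^2>0$ on the axis. This admissible $\eta$ gives $d=1/G$ and $a=\omega^3r$, so $c_0$ is optimal.

To prove (7), introduce

$$q(z)=zM^{-1/2}=i\left[\frac{-iz}{i/z+\eta}\right]^{1/2}.$$

This function maps the upper half-plane into itself and is continuous up to the axis, where we write $q=q'+iq''$. Its Poisson representation reads

$$M(ip)^{-1/2}=M_\infty^{-1/2}+\frac2\pi\int_0^\infty\frac{q''\,d\omega}{\omega^2+p^2}.$$

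Letting $p\to0$ gives $\int_0^\infty q''\omega^{-2}d\omega=\pi\delta/2$.

By (3), $\int_0^\infty|Y|^2d\omega=\pi\Omega^2\tau/2$. The Schwarz inequality applied to the first rule in (4) then gives

$$\frac1{\Omega^2\tau}\le\frac2\pi\int_0^\infty\frac{a^2}{|Y|^2}\frac{d\omega}{\omega^2}\equiv\frac1{\Omega^2\tilde\tau}.\tag8$$

Since $Y=\Omega^2/(\Omega^2-q^2)$, the integral over $\Omega$ is elementary:

$$\int_0^\infty\frac{a^2}{|Y|^2}\,d\Omega=\mathrm{Im}(q^2)\;\mathrm{Im}\int_0^\infty\frac{d\Omega}{\Omega^2-q^2}=\frac{\pi q''q'^2}{|q|^2}\le\pi q''.$$

Integrating (8) over $\Omega$ proves (7) for $\tilde\tau$, and hence for $\tau$. ∎

**Theorem 2.** *For any lattice of the above class whose bonds have a common admissible $\eta$,*

$$\Lambda\ge k_B\max\left\{c_0\int\frac\sigma\Omega\,d\Omega,\ \ \frac1{\pi\delta}\Big(\int\frac{\sqrt\sigma}\Omega\,d\Omega\Big)^2\right\}.\tag9$$

*The second bound is asymptotically exact: its ratio to the infimum of $\Lambda$ at given $\delta$ tends to 1 as $\delta\to0$.*

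*Proof.* The first bound follows from (5) and (6). The second follows from (5), (7) and

$$\Big(\int\frac{\sqrt\sigma}\Omega\,d\Omega\Big)^2\le\int\sigma\tau\,d\Omega\int\frac{d\Omega}{\Omega^2\tau}.$$

For the last statement, the terms dropped in (5) must be estimated. With $H=BB^\dagger$ we have $S=(\bar MH-\omega^2)(MH-\omega^2)^{-1}$. Differentiating in an eigenbasis of $H$, for any fixed $X_j$, gives

$$\Lambda\le\frac{k_B}\pi\int_k\sum_{s,s'}|(\partial H)_{ss'}|^2\int_0^\infty A_sA_{s'}\,d\omega,\qquad A_s=\frac{\omega^3\,\mathrm{Re}\,\eta}{|d_s|^2}.\tag{10}$$

The sum includes the null vectors of $H$, for which $\Omega_s=0$ and $A_s=\mathrm{Re}\,\eta/\omega$. For the other vectors $A_s=a_s/\Omega_s^2$. Also $|(\partial H)_{ss'}|\le\|\partial B\|(\Omega_s+\Omega_{s'})$.

Let $h$ be a positive even Schwartz function, and take

$$\eta=\frac\varepsilon{\pi i}\int_{-\infty}^\infty\frac{h(\omega)\,d\omega}{\omega-z}.$$

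Then $\mathrm{Re}\,\eta=\varepsilon h$ on the axis, $M=1+O(\varepsilon)$ uniformly, and $\delta\sim(\varepsilon/\pi)\int_0^\infty h\,d\omega$.

For $\omega\le2\Omega$, the estimate $|d|\ge|\mathrm{Im}\,d|$ gives $\omega a\le4/(\varepsilon h)$. For $\omega\ge2\Omega$ and small $\varepsilon$, $|d|\ge\omega^2/2$ gives $\omega a\le4\Omega^2\varepsilon h$. By (4), therefore, $\int a^2d\omega\le C/\varepsilon$ uniformly over the spectrum. The terms of (10) are of three kinds.

1. *Diagonal terms.* Away from $\omega=\Omega$ we have $\omega a=O(\varepsilon)$. Near it, put $\omega=\Omega+\varepsilon x$. Then $\varepsilon a$ tends to a Lorentzian, and $|d|\ge\mathrm{const}\cdot\varepsilon(1+|x|)$ justifies passing to the limit. The result is $\varepsilon\tau\to1/(\Omega^2h(\Omega))$.
2. *Terms with a null vector.* These are uniformly $O(\varepsilon)$ by (4). They vanish if both vectors are null.
3. *Other off-diagonal terms.* For almost all $k$, $\partial H$ has no off-diagonal elements within an eigenspace. If $\Omega_s\ne\Omega_{s'}$, the peaks are separated, and (4) gives $\int a_sa_{s'}d\omega=O(\varepsilon)$.

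Terms of the first and third kinds are at most $C\varepsilon^{-1}(\Omega_s^{-2}+\Omega_{s'}^{-2})$, which is integrable in $k$. Dominated convergence gives

$$\limsup_{\varepsilon\to0}\ \delta\Lambda\le\frac{k_B}\pi\int_0^\infty h\,d\Omega\int\frac{\sigma\,d\Omega}{\Omega^2h}.$$

Let $h\ge b>0$ approach $\sqrt\sigma/\Omega+b$ on $[0,\Omega_{max}]$, with negligible integral outside. Then let $b\to0$. The right side tends to $(k_B/\pi)(\int\sqrt\sigma\,d\Omega/\Omega)^2$. ∎

*Debye spectrum.* To compare with (1), take $\sigma=\Omega^2/(2\pi^2v)$ for $\Omega<\Omega_D$. Put $x=\Omega/\Omega_D$ and $t=\Omega\tau$. Equations (5)–(7) become

$$\frac\Lambda{\Lambda_{CP}}\ge\frac2\pi\int_0^1xt\,dx,\qquad t\ge c_0,\qquad\int_0^1\frac{dx}{xt}\le\pi\delta .$$

For any $\mu>0$, the expression $xt+\mu^2/(xt)$ is smallest on $t\ge c_0$ at $t=\max(c_0,\mu/x)$. Choosing $\mu$ to saturate the last constraint gives

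$$\frac\Lambda{\Lambda_{CP}}\ge\begin{cases}\dfrac2{\pi^2\delta},&\delta\le\dfrac1{\pi c_0}\approx0.189,\\[2ex]\dfrac6{5\sqrt5}\left(1+e^{2-2\pi c_0\delta}\right),&\delta\ge\dfrac1{\pi c_0}.\end{cases}\tag{11}$$

Values are given in Table 1. The minimizing $\tau$ varies as $\Omega^{-2}$ at low frequencies and, when $\delta>0.189$, as $\Omega^{-1}$ above a boundary. This is the form postulated in the model of phonons and «diffusive» modes [4, 6, 22].

*Equation (1) is not itself a bound.* For constant $\eta$, (5) gives $\tau=1/(\Omega^2\eta)+\eta$. Thus $\Omega\tau=2<\pi$ at $\Omega\eta=1$.

For a whole crystal, take a simple cubic lattice with three independent displacement components and nearest-neighbor bonds. In units $n=v=1$, each component has $B=(2\sin(k_i/2))_{i=1,2,3}$. Evaluating (10) with the help of (4) gives

$$\Lambda\le3k_B\int_k\Big[\frac{(\partial\Omega)^2}{\Omega^2\eta}+\eta\|\partial B\|^2\Big]=\frac{3k_B}2\Big[\frac{I_W-1/6}\eta+\eta\Big].$$

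The first term was integrated by parts, and $I_W=\int_k\Omega^{-2}=0.2527$ is Watson's integral [23]. At the best $\eta$ this gives $\Lambda\le0.73\Lambda_{CP}$.

*Quantum statistics.* For $M_\infty<\infty$, the second bound in (9) extends to any temperature:

$$\Lambda\ge\frac{k_B}{\pi\delta}\Big(\int\sqrt{\sigma\,E(\Omega\sqrt{M_\infty})}\,\frac{d\Omega}\Omega\Big)^2-\frac{4\zeta(3)k_BM_\infty^2}{\omega_1^3}\int\sigma\Omega^2d\Omega,\qquad\omega_1=\frac{2\pi k_BT}\hbar .\tag{12}$$

To see this, replace $a^2$ in (5) by $Ea^2=\frac12E(|Y|^2-\mathrm{Re}\,Y^2)$. Let $\langle\cdot\rangle$ denote the average with the probability density $2a/\pi\omega$. By (3), $Y(z)=\langle\omega^2/(\omega^2-z^2)\rangle$ and $\langle\omega^2\rangle=M_\infty\Omega^2$. Hence $|Y|\le M_\infty\Omega^2/(\mathrm{Im}\,z)^2$ and $p\,dY(ip)/dp\ge-2Y(ip)$. Summing the residues at the double poles of $E$ gives

$$\int_0^\infty E\,\mathrm{Re}\,Y^2d\omega=-\pi\sum_{m\ge1}\frac d{dp}\big[p^2Y(ip)^2\big]_{p=m\omega_1}\le\frac{2\pi\zeta(3)M_\infty^2\Omega^4}{\omega_1^3}.$$

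Next, $\sqrt E=\prod_m(1+\omega^2/m^2\omega_1^2)^{-1}$ is convex in $\omega^2$, so $\langle\sqrt E\rangle^2\ge E(\Omega\sqrt{M_\infty})$. The Schwarz step leading to (8) now gives $\int E|Y|^2d\omega\ge\frac\pi2\Omega^2\tilde\tau\,E(\Omega\sqrt{M_\infty})$. Since $\tilde\tau$ obeys (7), Eq. (12) follows as before.

For the Debye spectrum at $T=\Theta_D$ and $\delta=0.1$, these corrections change the ratio (11) by less than 1%.

*Unequal bonds.* The bonds in γ-O₂ are not equivalent and need not relax alike. The positive limit and the $1/\delta$ law survive, although the constant is no longer sharp.

**Theorem 3.** *Let each bond of the cell have its own admissible $\eta_j$, and let $\delta=\max_j\delta_j$. Suppose that at some $k_0$ some static branch is nondegenerate and has nonzero velocity. Then*

$$\mathrm{Tr}\,\Lambda=\Lambda_{xx}+\Lambda_{yy}+\Lambda_{zz}\ge\Lambda_0/\delta\ge\Lambda_0,$$

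*where $\Lambda_0>0$ depends only on the static lattice.*

*Proof.* Put $F(k,z)=\det(B^\dagger MB-z^2)$, and now let $Y=\partial\ln F$. For $k\ne0$, the positivity argument used for $d$ shows that $F$ has no zeros in the closed half-plane. Thus (3) applies to $Y$.

Since $\det S=\bar F/F$, we have $|\mathrm{Tr}\,S^\dagger\partial S|=2|\mathrm{Im}\,Y|$. Only the $N$-dimensional range of $W$ contributes to this trace. Hence (2) gives

$$\Lambda_{xx}\ge\frac{k_B}{\pi N}\int_k\int_0^\infty(\mathrm{Im}\,Y)^2d\omega .\tag{13}$$

*Step 1: a bound independent of $\delta$.* By (3) and the Schwarz inequality, $\int_0^\infty(\mathrm{Im}\,Y)^2d\omega\ge\pi p\,Y(ip)^2$. With $P(k)=F(k,ip)>0$ this yields

$$\mathrm{Tr}\,\Lambda\ge\frac{k_Bp}N\int_k|\nabla\ln P|^2 .$$

Append the $N$ rows of the unit matrix to $B$. The Cauchy–Binet formula gives $P=\sum_Iw_I|b_I(k)|^2$. Here $b_I$ is the minor formed from a set $I$ of $N$ rows. The weight $w_I$ has a factor $M_j(ip)\ge1$ for each row of $B$ and a factor $p^2$ for each unit row.

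By translational invariance, $B(0)$ has rank less than $N$. So every $I$ with $b_I(0)\ne0$ contains a unit row. Fix a small $k_*\ne0$ at which all these minors remain nonzero. Since $B(k_*)$ has rank $N$, the unit row can be exchanged for a row of $B$, giving a set $I'$ with $b_{I'}(k_*)\ne0$. Then $w_I\le p^2w_{I'}$, and

$$P(0)\le p^2P(k_*)\sum_{I:\,b_I(0)\neq0}\big|b_I(0)/b_{I'}(k_*)\big|^2 .$$

We can therefore fix $p$, independently of the $\eta_j$, so that $P(0)\le\frac12\max P$.

Write $P=\sum_RP_Re^{ik\cdot R}$, where $R$ runs over a finite set determined by $B$. Let $\Xi=\sum_{R\ne0}|R|^{-2}$. The Schwarz inequality and Parseval's identity give

$$\tfrac12\max P\le2\sum_{R\ne0}|P_R|\le2\,\Xi^{1/2}\max P\,\Big(V_c\int_k|\nabla\ln P|^2\Big)^{1/2}.$$

Thus $\mathrm{Tr}\,\Lambda\ge k_Bp/(16NV_c\Xi)$.

*Step 2: small $\delta$.* Direct $x$ along the velocity at $k_0$, and let $\Omega_0$ be the frequency of that branch. Regard the $M_j$ as independent variables. Near $k=k_0$, $M_j=1$, $z=\Omega_0$, the function $F$ has a simple zero $k_x=\kappa(k_y,k_z,M,z)$. This zero is analytic in its arguments and real when they are real. In a fixed neighborhood, therefore,

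$$Y=\frac1{k_x-\kappa}+O(1),\qquad|\mathrm{Im}\,\kappa|\le C\Big(\mathrm{Im}\,z+\sum_j|\mathrm{Im}\,M_j|\Big).$$

For $\delta\le0.2$ we have $\int_{-\infty}^\infty\mathrm{Re}\,\eta_j\,d\omega\le3\pi\delta$. Take $z=\omega+iL\delta$, with $\omega$ in a short fixed interval $J$ around $\Omega_0$. The Cauchy integral of $\mathrm{Re}\,\eta_j$ gives

$$|\eta_j(z)|\le3/L,\qquad\int_J\mathrm{Re}\,\eta_j(z)\,d\omega\le3\pi\delta .$$

For large fixed $L$ and small $\delta$, the first estimate keeps the $M_j(z)$ as close to 1 as required. Also $|\mathrm{Im}\,M_j|\le\omega\,\mathrm{Re}\,\eta_j+3\delta$, so $\int_J|\mathrm{Im}\,\kappa|\,d\omega\le C\delta$.

Integrating $|Y|^2$ over $k_x$ across the pole gives at least $1/|\mathrm{Im}\,\kappa|-C$. Now apply the Schwarz inequality in $\omega$ and integrate over a small fixed region of $(k_y,k_z)$. This gives

$$\int_k\int_J|Y(\omega+iL\delta)|^2d\omega\ge C_1/\delta-C_2,\qquad C_1>0 .$$

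The $L^2$ norm of $Y$ on a horizontal line does not exceed its norm on the real axis. By (3) and (13), $\Lambda_{xx}\ge\mathrm{const}/\delta$ for all sufficiently small $\delta$. Step 1 covers the remaining values of $\delta$. ∎

*Application to γ-O₂.* The result of [3] is $\Lambda\approx1.3\Lambda'_{min}\approx2.2\Lambda_{CP}$. If the Debye spectrum and a common relaxation function are adopted, (11) requires

$$\delta\gtrsim0.09,\qquad v_\infty/v\gtrsim1.10 .$$

This holds whatever the scattering spectrum. It can be tested by comparing the instantaneous and static elastic moduli, which should differ by at least about 20%. The number shares the Debye approximation of (1). For a realistic dispersion, (9) should be used instead.

The magnitude of $\Lambda$ alone does not establish that the modes are «diffusive». For the Debye spectrum, the constant $\eta=0.30/\Omega_D$ gives $2.2\Lambda_{CP}$ on the right side of (5), although every mode then has $\Omega\tau>3.6>\pi$.

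Finally, (1) saturates on heating, whereas (9) rises as $1/\delta$ when the relaxation weakens. A Curie law $M_\infty-1\propto1/T$ at fixed static moduli forces $\Lambda$ to grow at least linearly at high temperature. This is consistent with the mechanism proposed in [2, 3], but it does not derive the measured exponent 0.4.

**Conclusions**

A lower limit of thermal conductivity has been proved for periodic lattices with linear, local, momentum-conserving relaxation of any strength and spectrum. For bonds that relax alike, the half-period postulate is replaced by the optimal inequality $\Omega\tau\ge6\pi/(5\sqrt5)$ and by the sum rule (7). The least possible conductivity is determined exactly to leading order at small $\delta$. At large $\delta$ optimality is established for a single mode, not for the whole crystal. The description of γ-O₂ by such reservoirs remains a physical assumption. With a common relaxation function and the Debye spectrum, the measured conductivity requires a total sound-velocity dispersion of at least about 10%.

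**References**

1. Yu. A. Freiman and H. J. Jodl, Phys. Rep. **401**, 1 (2004).
2. A. Jeżowski et al., Phys. Rev. Lett. **71**, 97 (1993).
3. V. A. Konstantinov, V. G. Manzhelii, V. P. Revyakin, and V. V. Sagan, arXiv:cond-mat/0412059.
4. V. A. Konstantinov, V. G. Manzhelii, V. P. Revyakin, and V. V. Sagan, arXiv:cond-mat/0412058.
5. D. G. Cahill, S. K. Watson, and R. O. Pohl, Phys. Rev. B **46**, 6131 (1992).
6. V. A. Konstantinov, Fiz. Nizk. Temp. **29**, 567 (2003).
7. M. T. Agne, R. Hanus, and G. J. Snyder, Energy Environ. Sci. **11**, 609 (2018).
8. Y. Xia et al., arXiv:2306.11917.
9. M. Simoncelli, N. Marzari, and F. Mauri, Nat. Phys. **15**, 809 (2019).
10. K. Behnia and A. Kapitulnik, J. Phys.: Condens. Matter **31**, 405702 (2019).
11. G. Caldarelli et al., Phys. Rev. B **106**, 024312 (2022).
12. Đ. Dangić et al., arXiv:2410.13485.
13. Z. Zeng, M. Simoncelli, and D. E. Manolopoulos, arXiv:2604.19615.
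14. M. Bolsterli, M. Rich, and W. M. Visscher, Phys. Rev. A **1**, 1086 (1970).
15. F. Bonetto, J. L. Lebowitz, and J. Lukkarinen, J. Stat. Phys. **116**, 783 (2004).
16. A. Dhar and D. Roy, arXiv:cond-mat/0606465.
17. C. Bernardin, arXiv:0808.0660; A. Dhar, K. Venkateshan, and J. L. Lebowitz, arXiv:1009.3212.
18. G. Basile, C. Bernardin, and S. Olla, Commun. Math. Phys. **287**, 67 (2009).
19. R. M. Lynden-Bell and K. H. Michel, Rev. Mod. Phys. **66**, 721 (1994).
20. K. N. Rozanov, IEEE Trans. Antennas Propag. **48**, 1230 (2000).
21. V. I. Levin, Dokl. Akad. Nauk SSSR **59**, 635 (1948).
22. M. C. Roufosse and P. G. Klemens, J. Geophys. Res. **79**, 703 (1974).
23. G. N. Watson, Quart. J. Math. **10**, 266 (1939).

Table 1. The lower limit (11) for the Debye spectrum, rounded down. On this scale Eq. (1) gives 1.67 for oxygen at every $\delta$.

| $\delta$ | 0.02 | 0.05 | 0.10 | 0.15 | 0.20 | 0.30 | 0.50 | 1 |
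|---|---|---|---|---|---|---|---|---|
| Lower limit of $\Lambda/\Lambda_{CP}$ | 10.1 | 4.05 | 2.02 | 1.35 | 1.01 | 0.70 | 0.55 | 0.53 |
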